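# The Tractability Frontier of Dynamic Data Race Prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic data-race prediction asks whether an observed trace of a concurrent program can be reordered so that two conflicting accesses are enabled together. The problem is NP-hard, but it is polynomial when the threads are few or communicate along a tree. We determine where tractability ends, both for race prediction and for the underlying problem of verifying sequential consistency.

First, we classify all communication topologies. Let $b$ be the size of the largest biconnected component of the topology. With boundedly many memory locations, both problems are solvable in $O(n^b)$ time. For *every* topology, we show that $O(n^{b-\epsilon})$ time is impossible under SETH. Moreover, a class of topologies is tractable exactly when $b$ is bounded, unless FPT = W[2]. In particular, rings and two-server architectures are NP-complete, although they have treewidth 2. Second, for any number of threads, both problems are polynomial when at most two locations are contended, and NP-complete with three locations in total. Finally, if a read may observe any write of the right value, both problems are NP-complete for two threads.

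## 1 Introduction

A data race occurs when two threads can access the same memory location at the same moment and one of them writes. A race usually shows up in only a few schedules, so testing tools try to *predict* it. They record one trace and search for a reordering that exposes the race and that the same program could also have produced. Practical predictors either give up completeness for speed [13, 18, 21] or call a constraint solver [12, 22].

Mathur, Pavlogiannis and Viswanathan [17] initiated the complexity theory of this problem, asking what makes it hard and when it is easy. They showed that it is polynomial for a fixed number of threads, but W[1]-hard in that number. They also gave an essentially quadratic algorithm, conditionally optimal, for threads that communicate along a tree.

These results leave most of the ground undecided. The hard instances have a large clique of communicating threads and unboundedly many locations. Between trees and cliques lie rings, replicated servers and all other sparse architectures, and one might expect the tree algorithm to extend to bounded treewidth. The results also assume that every read keeps the write that it observed. Value-based reorderings, which solver-based tools use, are set aside in [17].

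In this paper we locate the boundary of tractability in each of these three directions. All our results also cover *consistency*, the problem of deciding whether given threads can be interleaved under sequential consistency [10].

**Contributions.** Formal statements are in Section 2.3.

Our main result classifies all communication topologies. The deciding quantity is the number $b$ of threads in the largest block (biconnected component). For every graph, the optimal exponent of consistency is exactly $b$ under the Strong Exponential Time Hypothesis (SETH). The same holds for race prediction with boundedly many locations. Thus a ring of $b$ threads is as hard as a clique of $b$ threads. With unboundedly many locations, we determine the exponent of race prediction only up to a factor of 2. This suffices for a dichotomy: a class of topologies is tractable if its blocks are bounded, and W[2]-hard otherwise.

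Our second result concerns *contended* locations, namely shared locks and variables with several writers. We give a polynomial algorithm for two contended locations, with no restriction on the threads or on the other variables. With three locations both problems are NP-complete.

Our third result shows that the tree algorithm has no value-based counterpart, since two threads already give NP-completeness. For consistency this lowers the number of threads in a classical theorem of Gibbons and Korach [10] from three to two, which is best possible.

*Technical contributions.*

1. We show that the threads of any biconnected topology can be forced to agree on a nondeterministically chosen symbol, while each retains a private choice among $N$ options. The symbol is carried by the delays between neighbours.
2. We show that with two contended locations, one guessed event determines a schedule up to the next point at which both locations are free.
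3. We show that values let two threads express clauses between distant parts of their interleaving.

**Related Work.** Consistency is NP-complete when the reads-from map is given, and value-based consistency is NP-complete for three threads [10]. Recent work still quotes three threads as the known bound [11, 23]. The value-based problem is polynomial when threads and variables are both bounded [2]. Race prediction is hard with one lock and many variables [18], and fine-grained bounds for weaker notions of races appear in [14].

Acyclic topologies are exploited in [7, 17, 23]. Biswas and Enea [3] showed that serializability decomposes along blocks, and our upper bound adapts their argument. To our knowledge, no converse was known.

Viewing a schedule as a monotone path among obstacles is classical [19]. Reductions from Orthogonal Vectors to monotone paths are known from the Fréchet distance [5, 6]. From [17] we take two devices: forcing an ordering by a lock that is held at the race, and hiding other races behind locks. Our three-location reduction is in the spirit of the hardness of shortest common supersequence [16]. An undirected relative of the bounded-location problem, intervalizing coloured graphs, is NP-complete for four colours [4].

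The proofs of the lemmas are in the appendix.

## 2 Preliminaries

### 2.1 Model

We write $[k]=\{1,\dots,k\}$.

**Executions and schedules.** An *event* is a write $\mathsf w(x)$ or read $\mathsf r(x)$ of a variable $x$, or an acquire $\mathsf{acq}(\ell)$ or release $\mathsf{rel}(\ell)$ of a lock $\ell$. Variables and locks are *locations*. An *execution* $\mathcal E$ consists of a sequence of events for each thread, and a map $\mathrm{rf}$ sending each read to the write that it *observes*. Locks are not re-entrant, and each acquire has a matching release later in its thread.

A *schedule* of $\mathcal E$ is an interleaving of prefixes of the threads such that

1. no lock is held by two threads at once, and
2. each read $r$ is preceded by $\mathrm{rf}(r)$, with no other write to the same variable in between.

A schedule is *complete* if it contains all events. An event is *enabled* in a schedule if it is the next event of its thread. A *trace* is an execution given together with a complete schedule. Its schedules are the correct reorderings of [17].

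**Topologies.** Two events of different threads *conflict* if they access the same location and one of them is a write or an acquire. The *communication topology* is the graph on the threads that joins two threads if they have conflicting events. As in [17], we assume that it is connected, and we also assume that it has an edge.

A *block* is a maximal connected subgraph without a cut vertex, so it is 2-connected or a single edge. We write $b(G)$ for the largest number of vertices in a block of $G$.

**Contention.** A location is *contended* if at least two threads write to it or acquire it.

### 2.2 Problem Statement

In both problems $n$ is the number of events.

- *Race prediction.* Given a trace and conflicting variable accesses $e_1,e_2$, is there a schedule in which both are enabled? If so, $(e_1,e_2)$ is a *predictable race* and the schedule is a *witness*.
- *Consistency.* Given an execution without locks, does it have a complete schedule?

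In the *value-based* variants there is no map $\mathrm{rf}$, and every access carries a value. Condition 2 then asks that the last write to the variable before each read carries the value of that read. All four problems are in NP.

### 2.3 Summary of Main Results

#### 2.3.1 Communication Topologies

**Theorem 1.** *Fix a connected graph $G$ and let $b=b(G)\ge 2$. On inputs with topology $G$, the following hold.*

1. *Consistency is solvable in $O(n^b)$ time. Race prediction is solvable in $O(n^{2b})$ time, and in $O(n^b)$ time if the number of locations is bounded.*
2. *Under SETH, neither problem is solvable in $O(n^{b-\epsilon})$ time for any $\epsilon>0$, even if the number of locations is bounded by a constant depending only on $G$. For race prediction, this holds on traces of lock-nesting depth 2 that have no predictable race other than possibly the given pair.*

For trees we have $b=2$, which gives the quadratic lower bound of [17]. Letting the topology vary, we obtain a dichotomy.

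**Theorem 2.** *Let $\mathcal C$ be a recursively enumerable class of connected graphs, and restrict the inputs to topologies in $\mathcal C$.*

1. *If $b(G)$ is bounded on $\mathcal C$, then race prediction and consistency are in P.*
2. *Otherwise both are W[2]-hard, parameterized by the number of threads plus the number of locations. They are NP-complete if some $G\in\mathcal C$ with $b(G)\ge\kappa$ can be constructed in time $\kappa^{O(1)}$.*

The last condition holds for rings, and for the graphs $K_{2,m}$ formed by two servers and $m$ clients.

#### 2.3.2 Few Contended Locations

**Theorem 3.** *Race prediction and consistency are in P on inputs with at most two contended locations. Race prediction is NP-complete on traces with two variables and one lock. Consistency is NP-complete on executions with three variables.*

#### 2.3.3 Prediction with Values

**Theorem 4.** *Value-based race prediction and value-based consistency are NP-complete for two threads and values in $\{0,1\}$.*

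## 3 Communication Topologies

This section proves Theorems 1 and 2. We give the algorithm first and then the matching reduction.

### 3.1 Upper Bound

**Profiles.** The *profile* of a schedule is the vector that counts its events in each thread. A profile of $\mathcal E$ is the profile of one of its schedules. For a block $B$, let $\mathcal E_B$ be the restriction of $\mathcal E$ to the threads of $B$. In $\mathcal E_B$, each read that observes a write outside $B$ becomes a dummy event with no effect.

**Lemma 1.** *A vector is a profile of $\mathcal E$ iff its restriction to each block $B$ is a profile of $\mathcal E_B$.*

Inside a block we use the standard search over thread prefixes [1, 10, 17].

**Lemma 2.** *Fix $b\ge2$, and consider executions with at most $b$ threads. Whether a given vector is a profile can be decided in $O(n^b)$ time. If the number of locations is bounded, all profiles can be listed in $O(n^b)$ time.*

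*Proof of Theorem 1(1) and Theorem 2(1).* For consistency, test the vector of all events in each block.

For race prediction, list the profiles of every $\mathcal E_B$. By Lemma 2, this takes $O(n^{2b})$ time per block, or $O(n^b)$ time with boundedly many locations. Root the tree of blocks at the block containing the threads of $e_1$ and $e_2$, and prune the lists from the leaves upward, as in [25]. That is, delete a profile if its entry at some cut vertex is missing from the pruned list of a child block attached there.

By Lemma 1, the surviving profiles of the root are exactly those that extend to profiles of $\mathcal E$. We check whether one of them enables $e_1$ and $e_2$. There are fewer blocks than threads, so the algorithm is polynomial whenever $b$ is bounded. ∎

### 3.2 A Lower Bound for Every Block

**The $k$-Orthogonal Vectors problem ($k$-OV).** The input consists of vectors $a_{i,s}\in\{0,1\}^D$ for $i\in[k]$ and $0\le s<N$, with coordinates $0,\dots,D-1$. A *solution* is a choice $s_1,\dots,s_k$ such that every coordinate $c$ has some $i$ with $a_{i,s_i}[c]=0$. Under SETH, there is no $O(N^{k-\epsilon}D^{O(1)})$ algorithm for any fixed $k\ge2$ and $\epsilon>0$ [20, 24].

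**Lemma 3.** *Let $G$ be a connected graph with a block $B$ of $k\ge 2$ vertices. Given a $k$-OV instance, one can construct in time $k^{O(1)}ND+|G|^{O(1)}$ an equivalent instance of consistency and an equivalent instance of race prediction. Both have topology $G$ and $|G|^{O(1)}$ locations. The trace has lock-nesting depth at most 2, and only the given pair can be a predictable race.*

We use an *st-numbering* of $B$, which exists and is computable in linear time [9, 15]. It numbers the vertices $1,\dots,k$ so that $1$ and $k$ are adjacent, and every other vertex has both a smaller and a larger neighbour. Hence every vertex lies on an increasing path from $1$ to $k$.

*Overview of the construction.* Each thread of $B$ is a long periodic tape. Mutual exclusion keeps the positions of neighbours congruent modulo the period, up to a small *lag*. The number of whole periods by which a thread leads is fixed when it starts, and selects one of its $N$ vectors.

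Once per period, the lag on the edge $1k$ encodes a symbol $\sigma$ that names a thread. Lags sum to zero around a cycle, so the same symbol must reappear on an edge of thread $\sigma$. That thread forbids the symbol if its vector has a 1 in the current coordinate. Two gates on the edge $1k$ force one full vector to be checked in this way.

We first describe a system of tapes and then turn it into an execution.

**Tapes.** Set
$$h_0=0,\qquad h_\sigma=2k(k+\sigma)\ \text{ for }\sigma\in[k+1],$$
$$W=h_{k+1}+1,\qquad U=kW,\qquad M=16U.$$
A *cell* consists of $M$ consecutive positions, and a *segment* of $D$ consecutive cells. Vertex $i<k$ has $(2i+1)N$ segments, and vertex $k$ has $N+1$ segments.

Let $L_i$ be the resulting number of positions of vertex $i$. The vertex is *active* at positions $0,\dots,L_i-1$, and it has two further positions $-1$ and $L_i$. An active position $y$ lies in cell $\lfloor y/M\rfloor$ and has *phase* $y\bmod M$. For $0\le c<D$, cell $sD+c$ of vertex $i$ carries the *bit* $a_{i,\,s\bmod N}[c]$, and it is *flagged* if $c=0$.

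**Rules.** Consider an edge $ij$ with $i<j$, whose endpoints are at active positions $y_i,y_j$. Its *lag* $\lambda_{ij}$ is the integer in $[-M/2,M/2)$ congruent to $y_j-y_i$ modulo $M$.

The edge *crosses* a symbol $\sigma\in[k+1]$ if $i\le\min(\sigma,k-1)<j$. The symbol $0$ is always *admissible* for the edge. A symbol $\sigma\in[k+1]$ is admissible if the edge crosses it, unless $\sigma\in\{i,j\}$ and the current cell of vertex $\sigma$ has bit 1.

Every edge with two active endpoints must obey the following rules.

- **(R1)** $|\lambda_{ij}|\le W$.
- **(R2)** If the phase of $y_j$ is in $[7U,9U]$, then the cells of $i$ and $j$ are both flagged or both unflagged, and $|\lambda_{ij}-h_\sigma|\le1$ for some admissible $\sigma$.

When its endpoints are active, the edge $1k$ must obey two more.

- **(R3)** The lag $\lambda_{1k}$ may equal $2$ only if $y_k$ is in a flagged cell with phase in $[3U,5U]$. It may equal $h_k+2$ only if $y_k$ is in a flagged cell with phase in $[0,2U]$.
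- **(R4)** If $y_k=0$, then $\lambda_{1k}<2$. If $y_k=L_k-1$, then $\lambda_{1k}>h_k+2$.

**Runs.** A *run* moves from $(-1,\dots,-1)$ to $(L_1,\dots,L_k)$. It increments one position at a time and obeys the rules throughout. We distinguish three kinds.

- A run is *covering* if all vertices are active whenever $k$ is active.
- A run is *nested* if the vertices become active in the order $k-1,\dots,1,k$ and become inactive in the order $k,1,\dots,k-1$.
- A run is *idle* if $k$ finishes before any other vertex moves, and the other vertices start and finish as in a nested run.

**Lemma 4.** *If there is a covering run, then the $k$-OV instance has a solution.*

**Lemma 5.** *If the $k$-OV instance has a solution, then there is a nested run. An idle run always exists and can be computed in time $k^{O(1)}ND$.*

**From tapes to threads.** The *colour* of an active position records its phase, its bit, its flag, and whether it is the first or the last active position. There are $O(k^3)$ colours, and the rules depend only on colours.

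For each edge $ij$ of $B$ with $i<j$, and each colour $\gamma$, create a variable. Vertex $i$ *claims* it at its positions of colour $\gamma$. Vertex $j$ claims it at its positions whose colour violates a rule together with $\gamma$. The rules then hold iff no variable is claimed by two vertices.

Thread $i$ has one *step* for each move from $y$ to $y+1$. The step consists of

1. a write to each variable claimed at $y+1$ but not at $y$,
2. a write to a private variable, called the *tick*, and
3. a read of each variable claimed at $y$ but not at $y+1$, observing the thread's own last write to it.

A *signal* from one thread to another is a fresh variable that the first writes once and the second reads once. Put $\pi(1)=k$, and let $\pi(i)$ be a smaller neighbour of $i$ for $1<i<k$. For each $i<k$ we add two signals.

- The *start signal* is written by $i$ just after its first step, and read by $\pi(i)$ just before its first step.
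- The *stop signal* is written by $\pi(i)$ just after its last step, and read by $i$ just before its last step.

Finally, for each edge of $G$, both endpoints begin with a write to a fresh variable that is never read. This makes the topology exactly $G$, and completes the instance of consistency.

**Reduction to race prediction.** We modify this execution in three ways.

1. The start signal of vertex 1 is replaced by a lock $\ell$. Thread 1 executes $\mathsf{acq}(\ell),\mathsf{rel}(\ell)$ just after its first step. Thread $k$ executes $\mathsf{acq}(\ell)$ just before its first step, and ends with $e_1=\mathsf w(z)$ followed by $\mathsf{rel}(\ell)$. Here $z$ is a fresh variable.
2. Each thread $i$ with $1<i<k$ ends by writing a *done signal* to $\pi(i)$. Each thread reads its done signals after all its steps and stop signals, and before writing its own. Thread 1 then ends with $e_2=\mathsf w(z)$.
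3. Each edge of $G$ gets a lock. Every access to a shared variable other than $z$ is wrapped in its own critical section on the lock of the corresponding edge.

The observed trace follows the idle run. Appendix A verifies both reductions, which proves Lemma 3.

*Proof of Theorem 1(2) and Theorem 2(2).* For fixed $G$, apply Lemma 3 to a largest block. The instances have size $O(ND)$, so an $O(n^{b-\epsilon})$ algorithm would refute SETH.

For Theorem 2, we reduce from Dominating Set, which is NP-hard, and W[2]-hard in the solution size $\kappa$ [8]. Find $G\in\mathcal C$ with a block of $k\ge\max(\kappa,2)$ vertices. Given a graph on $N$ vertices, take $D=N$. For $i\le\kappa$, let $a_{i,s}[c]=0$ iff $c$ equals $s$ or is adjacent to it. For $i>\kappa$, use all-ones vectors.

This $k$-OV instance has a solution iff there is a dominating set of size at most $\kappa$. Now apply Lemma 3. The numbers of threads and locations are bounded in terms of $\kappa$, and the reduction is polynomial if $G$ can be constructed in time $\kappa^{O(1)}$. ∎

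**Remark 1.** Making each event a transaction turns our consistency instances into serializability instances with the same communication graph. Hence the condition of bounded biconnected components in [3] is also necessary.

## 4 Few Contended Locations

This section proves Theorem 3.

### 4.1 An Algorithm for Two Locations

We first decide whether a given set of events can be scheduled.

**Lemma 6.** *Suppose that at most two locations are contended, and let $X$ be a set of events closed under thread predecessors and $\mathrm{rf}$. One can decide in polynomial time whether some schedule has event set $X$.*

**Groups.** Let $\prec$ be the transitive closure of the following relations on $X$:

- thread order, and $\mathrm{rf}(r)\prec r$ for each read $r$;
- $r\prec w$, if $r$ reads an uncontended variable and $w$ writes to it later in the thread of $\mathrm{rf}(r)$;
- $\mathsf{rel}\prec\mathsf{acq}$, if the two events access the same lock and the release matching $\mathsf{acq}$ is outside $X$.

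We reject if $\prec$ is cyclic, or if two acquires of one lock both lack their release in $X$.

A *group* is a write to a contended variable together with its reads in $X$, or an acquire of a contended lock together with its release, if that is in $X$. The write or acquire is the *head* of the group. For a group $g$, let ${\downarrow}g$ be its downward closure under $\prec$.

Let $Y\subseteq X$ be downward closed. A group is *open* in $Y$ if $Y$ contains its head but not all its members. A *move* adds a minimal element of $X\setminus Y$, where a head may be added only if no group on its location is open. The schedules with event set $X$ are exactly the sequences of moves from $\emptyset$ to $X$. We consider only sets $Y$ reachable from $\emptyset$, so each location has at most one open group. We call $Y$ *live* if $X$ is reachable from it.

**Free extensions.** There are two *free extensions* of $Y$.

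- **(F1)** Add a minimal element of $X\setminus Y$ that is not a head.
- **(F2)** Choose a group $g$ whose location has no open group, and whose head is the only head in ${\downarrow}g\setminus Y$. Add ${\downarrow}g\setminus Y$.

Each is a sequence of moves. By the next lemma, each preserves liveness.

**Lemma 7.** *Let $Y$ be live and let $Y'$ be reachable from $Y$. If every group with its head in $Y'\setminus Y$ is contained in $Y'$, then $Y'$ is live.*

The bound of two locations is used in the following lemma, which says that the remaining choices are forced.

**Lemma 8.** *Suppose that $Y$ is live, has an open group $g$, and has no free extension. Then $g$ is the only open group, and ${\downarrow}g\setminus Y$ contains exactly one head $h$. Adding $h$ is a move, and $Y\cup\{h\}$ is live.*

*Proof of Lemma 6.* We maintain a set $Y$ with no open group, starting from $\emptyset$. While $Y\ne X$, we make one *attempt* for each possible move from $Y$.

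An attempt performs that move and continues while some group is open. It applies a free extension if there is one. Otherwise it adds the head described in Lemma 8, and aborts if there is no such head. If some attempt reaches a set with no open group, this set becomes the new $Y$. If all attempts abort, we reject. Since $Y$ grows in each iteration, the running time is polynomial.

If we reach $X$, we have built a schedule. Conversely, suppose that $Y$ is live. By Lemmas 7 and 8, the attempt that begins with the first move of a sequence from $Y$ to $X$ stays live, so it succeeds. By Lemma 7, every successful attempt ends in a live set. Hence we never reject a schedulable $X$. ∎

*Proof of the upper bounds in Theorem 3.* For consistency, let $X$ contain all events.

For race prediction, enumerate the $O(n^2)$ sets $O$ consisting of at most one acquire of each contended lock. Let $X_O$ be the least set with the following properties. It contains the thread predecessors of $e_1$ and $e_2$, and it is closed under thread predecessors and $\mathrm{rf}$. With each acquire of a contended lock that is not in $O$, it also contains the matching release. We accept iff some $X_O$ avoids $e_1,e_2$ and passes the test of Lemma 6.

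An accepted set clearly gives a witness. Conversely, take a witness, and let $O$ consist of its unreleased acquires of contended locks. Its event set has all the properties above, so it contains $X_O$. Restricting the witness to $X_O$ preserves the observed writes. It also respects the locks, since each acquire in $O$ is the last one on its lock. So $X_O$ is accepted. ∎

### 4.2 Hardness for Three Locations

**Alternating clauses.** Order the Boolean variables as $v_1,\dots,v_m$. A nonempty clause on distinct variables is *alternating* if the signs of its literals alternate in this order.

SAT remains NP-hard for alternating clauses. To see this, insert two fresh variables just before each original one, and force one true and the other false by unit clauses. Whenever two consecutive literals of a clause have the same sign, insert between them a false literal of the opposite sign, taken from the pair just before the later variable.

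An alternating clause $C$ determines a word $u_0\cdots u_m$ over $\{x,y\}$. We have $u_{j-1}u_j=xy$ if $v_j\in C$, and $u_{j-1}u_j=yx$ if $\neg v_j\in C$. Otherwise $u_{j-1}=u_j$.

**The trace.** We use variables $x,y$ and a lock $\ell$. For $j\in[m]$ let
$$P_j=\mathsf{acq}(\ell),\mathsf r(x),\alpha_j,\mathsf{rel}(\ell),\qquad Q_j=\mathsf{acq}(\ell),\mathsf r(y),\beta_j,\mathsf{rel}(\ell).$$
Here $\alpha_0,\dots,\alpha_m$ are writes to $x$, and $\beta_0,\dots,\beta_m$ are writes to $y$. The reads in $P_j$ and $Q_j$ observe $\alpha_{j-1}$ and $\beta_{j-1}$. The threads are as follows.

- Thread $p$ executes $\alpha_0,P_1,\dots,P_m$, with a read of $\beta_j$ between $P_j$ and $P_{j+1}$. Its *final part* acquires $\ell$, reads $\alpha_m$ and $\beta_m$, executes $e_1=\mathsf w(y)$, and releases $\ell$.
- For each clause $C$, a thread $p_C$ reads $\alpha_0$ and $\beta_0$. It then executes $\mathsf w(u_j),\mathsf{acq}(\ell),\mathsf{rel}(\ell)$ for $j=0,\dots,m$, and ends with $f_C=\mathsf w(y)$.
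- Thread $q$ executes $\beta_0,Q_1,\dots,Q_m$, reads every $f_C$, and ends with $e_2=\mathsf w(y)$.

The observed trace begins with $\alpha_0$, $\beta_0$ and the initial reads of the clause threads. For each $j$ it runs $P_j$, then $Q_j$, and then $p$'s read of $\beta_j$ if $j<m$. Next comes the final part of $p$. Each clause thread then runs to its end, followed by $q$'s read of $f_C$. The last event is $e_2$.

**The consistency instance.** Delete the final part of $p$ and everything in $q$ after $Q_m$. Replace each $f_C$ by reads of $\alpha_m$ and $\beta_m$. Replace each acquire by a write to a third variable, and the matching release by a read observing that write.

In both instances, the order of $P_j$ and $Q_j$ encodes the value of $v_j$. A clause thread has to fit $m+1$ writes into $m$ rounds, and it can gain a round only at a true literal. The following lemma completes Theorem 3.

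**Lemma 9.** *The formula is satisfiable iff $(e_1,e_2)$ is a predictable race, iff the consistency instance has a complete schedule.*

## 5 Prediction with Values

This section proves Theorem 4, by a reduction from 3-SAT to two threads $A$ and $B$. We write $\mathsf w(x,v)$ and $\mathsf r(x,v)$ for accesses with value $v$.

**A normal form.** Given a 3-CNF formula $\varphi$, take a variable $y_l$ for each literal $l$, and one further variable $F$. Let $\psi$ contain the clauses
$$y_l\vee y_{\bar l}\qquad\text{and}\qquad F\vee\neg y_l\vee\neg y_{\bar l}$$
for each pair of complementary literals. For each clause $l_1\vee l_2\vee l_3$ of $\varphi$, let it also contain $y_{l_1}\vee\neg y_{\bar l_2}\vee\neg y_{\bar l_3}$. The all-true assignment satisfies $\psi$. Moreover, $\varphi$ is satisfiable iff $\psi$ has a satisfying assignment with $F$ false.

**Sites and links.** Both threads are divided into the same sequence of *sites*. There is one site for each ternary clause of $\psi$ and one for each variable, with the site of $F$ last. Between two sites, each thread writes 1 to a fresh variable and then reads 1 from the other thread's fresh variable. So the sites are executed in order.

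A *pair* $(\alpha,\beta)$ consists of an event of $A$ and an event of $B$ in the same site. A *$B$-link* joins a pair $(\alpha,\beta)$ to a pair $(\alpha',\beta')$ of a later site. It uses a fresh variable $x$ and sets
$$\alpha=\mathsf w(x,1),\quad\beta=\mathsf w(x,0),\quad\alpha'=\mathsf r(x,1),\quad\beta'=\mathsf w(x,1).$$
The read obtains 1 iff $B$ goes first in at least one of the two pairs. An *$A$-link* is defined by exchanging the threads. Each pair belongs to exactly one link.

*Variable sites.* In the site of a variable, the pairs used by $B$-links are *positive* and those used by $A$-links are *negative*. Thread $A$ lists its events of positive pairs first. Thread $B$ lists its events of negative pairs first.

*Binary clauses.* A clause $y\vee y'$ is a $B$-link between new positive pairs of $y$ and $y'$.

*Ternary clauses.* The site of $y_1\vee\neg y_2\vee\neg y_3$ has a fresh variable $u$ and the events
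$$A:\ \mathsf w(u,1),\ \alpha_2,\ \alpha_1,\ \mathsf r(u,1),\ \alpha_3,$$
$$B:\ \beta_2,\ \mathsf w(u,0),\ \beta_1,\ \beta_3,\ \mathsf w(u,1).$$
A $B$-link joins $(\alpha_1,\beta_1)$ to a new positive pair of $y_1$. For $i=2,3$, an $A$-link joins $(\alpha_i,\beta_i)$ to a new negative pair of $y_i$.

Given a complete schedule, call a variable *true* if $B$ goes first in one of its positive pairs.

**Lemma 10.** *Every complete schedule yields a satisfying assignment of $\psi$. Conversely, every satisfying assignment gives a complete schedule in which $B$ runs entirely first in the sites of the true variables, and $A$ runs entirely first in the sites of the false ones.*

*Proof of Theorem 4.* For consistency, let $A$ write 1 to a fresh variable after its part of the last site, and let $B$ read this value before its own part. This forces $F$ to be false, and Lemma 10 applies.

For race prediction, we instead use a lock $\ell$ and a fresh variable $z$. Thread $B$ acquires $\ell$ before its part of the last site, and follows that part by $e_1=\mathsf w(z,1)$ and $\mathsf{rel}(\ell)$. Thread $A$ follows its part by $\mathsf{acq}(\ell)$, $\mathsf{rel}(\ell)$ and $e_2=\mathsf w(z,1)$. The all-true assignment gives the observed trace, with $B$ finishing before $A$ enters the last site.

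A witness contains all sites and ends with $B$ holding $\ell$. So $A$'s critical section precedes $B$'s acquire, and $F$ is false. Conversely, a satisfying assignment with $F$ false gives a witness. By Lemma 10, the race is predictable iff $\varphi$ is satisfiable. ∎

## 6 Conclusion

We have found the boundary of tractability for race prediction and consistency in three directions. For topologies it is bounded block size, and the block size also gives the exact exponent when the locations are bounded. For locations it lies between two and three. With values, two threads are already hard. Our results leave the exponent of race prediction on a given topology between $b$ and $2b$ when the number of locations is unbounded.

## A Details of Section 3

### A.1 Details of Section 3.1

*Proof of Lemma 1.* A schedule of $\mathcal E$ restricts to a schedule of each $\mathcal E_B$.

Conversely, take schedules $t_B$ whose profiles are the restrictions of one vector. Order the blocks so that each block after the first meets the union of the earlier ones in exactly one thread. Two sequences that share only a prefix of one thread can be merged while preserving both orders. By induction, we obtain a sequence $t$ whose restriction to each block $B$ is $t_B$.

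Let $r$ be a read in $t$, and let $w=\mathrm{rf}(r)$. Their threads are equal or adjacent, so they lie in a common block, and $w$ precedes $r$. Suppose that another write $w'$ to the same variable lies between them. The threads of $w,r,w'$ are pairwise equal or adjacent, so they lie in one block $B$. This contradicts the choice of $t_B$. Similarly, two threads that acquire the same lock lie in a common block, so they never hold it together. ∎

*Proof of Lemma 2.* Let $X$ be the event set described by the given vector. We search the $O(n^b)$ unions $Y\subseteq X$ of thread prefixes, adding one event at a time. Releases and dummy events can always be added. Other events are subject to these conditions.

- An acquire needs its lock to be free in $Y$.
- A read needs its write to be in $Y$.
- A write needs that no read $r\in X\setminus Y$ of the same variable has $\mathrm{rf}(r)\in Y$.

The paths from $\emptyset$ to $X$ are exactly the schedules with event set $X$.

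The number of reads that block a write equals the number of reads of that variable in $X$ whose write is in $Y$, minus the number of its reads in $Y$. This number, like the number of holders of a lock, is a sum of one term per thread. Each term depends only on the location and on the prefix of that thread. We tabulate all terms in $O(n^2)$ time, and then each test takes constant time.

With boundedly many locations, we instead search states consisting of a profile and, for each variable, the thread that wrote it last. There are $O(n^b)$ states. A state determines the last write to each variable and the holder of each lock, and hence which events can come next. ∎

### A.2 Details of Section 3.2

*Proof of Lemma 4.* Consider the part of the run during which $k$ is active. All vertices are active there. By (R1) and $M>2W+2$, each move changes $\lambda_{ij}$ by the same amount as $y_j-y_i$.

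*One segment is checked.* By (R4), the lag $\lambda_{1k}$ starts below $2$ and ends above $h_k+2$. Let $\theta_2$ be the first moment at which it equals $h_k+2$. Let $\theta_1$ be the last earlier moment at which it equals $2$. Strictly between these moments,
$$2<\lambda_{1k}<h_k+2.\tag{1}$$
By (R3), at $\theta_1$ vertex $k$ is in a flagged cell $s_kD$, with phase in $[3U,5U]$. At $\theta_2$ it is in a flagged cell with phase at most $2U$, and this must be a later flagged cell. So for each $0\le c<D$ there is a moment $\tau_c$, strictly between $\theta_1$ and $\theta_2$, at which $y_k=(s_kD+c)M+8U$.

*Each vertex keeps one vector.* Every vertex is joined to $k$ by a path of at most $k-1$ edges, and $(k-1)W<U$. So at each $\tau_c$ all phases lie in $[7U,9U]$, and (R2) applies to every edge. In particular, at $\tau_0$ each vertex $i$ is in a flagged cell $s_iD$.

Between $\tau_0$ and $\tau_c$, the difference $y_i-y_k$ changes by less than $2U$. Hence at $\tau_c$ vertex $i$ is in cell $s_iD+c$, whose bit is $a_{i,\,s_i\bmod N}[c]$.

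*Each coordinate has a zero.* Fix $c$. At $\tau_c$, the lag $\lambda_{1k}$ is within 1 of $h_\sigma$ for a symbol $\sigma$ admissible for the edge $1k$. Since $h_{k+1}\ge h_k+4$, inequality (1) gives $\sigma\in[k]$. If $\sigma\in\{1,k\}$, admissibility says that vertex $\sigma$ has bit 0.

Otherwise, take an increasing path from $1$ to $k$ through $\sigma$. The sum of its lags is congruent to $\lambda_{1k}$ modulo $M$, and differs from it by at most $kW<M$. So the two are equal.

For each edge $e$ of the path, choose an admissible symbol $\sigma_e$ as in (R2). Then
$$\Big|\sum_e h_{\sigma_e}-h_\sigma\Big|\le k.$$
All the numbers $h_0,\dots,h_{k+1}$ are multiples of $2k$, so $\sum_e h_{\sigma_e}=h_\sigma$. Since $2h_1>h_k$, exactly one edge $ij$ of the path has a nonzero symbol, and this symbol is $\sigma$.

This edge crosses $\sigma$, so $i\le\sigma<j$. The path is increasing and contains $\sigma$, so $i=\sigma$. By admissibility, vertex $\sigma$ has bit 0.

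Thus the indices $s_i\bmod N$ form a solution. ∎

*Proof of Lemma 5.* Let $s_1,\dots,s_k$ be a solution. For each coordinate $c$, choose $\sigma_c\in[k]$ whose selected vector has a 0 at $c$. For integers $m$ define
$$\omega(m)=\begin{cases}0& m<s_kD,\\ \sigma_{m-s_kD}& s_kD\le m<(s_k+1)D,\\ k+1& m\ge(s_k+1)D.\end{cases}$$
For a symbol $\sigma$, let $\delta^\sigma_i=h_\sigma$ if $i\le\min(\sigma,k-1)$, and let $\delta^\sigma_i=0$ otherwise.

*A continuous motion.* We define a vector $\delta(\theta)$ for real $\theta$. On the interval $[mM,(m+1)M]$ it starts at $\delta^{\omega(m-1)}$ and ends at $\delta^{\omega(m)}$. The change is linear. It takes place while $\theta-mM\in[U,2U]$ if $\omega(m)=k+1$, and while $\theta-mM\in[4U,5U]$ otherwise.

Put $o_k=0$. For $i<k$, let $o_i$ be the integer in $((i-1)N,\,iN]$ with $o_i\equiv s_i-s_k\pmod N$. Define
$$x_i(\theta)=\theta+o_iDM-\delta_i(\theta).$$
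Each $x_i$ is strictly increasing, because $h_{k+1}<U$.

Let the position $y_i$ follow $\lfloor x_i(\theta)\rfloor$, clipped to $[-1,L_i]$. Simultaneous increments are performed in any order. Every configuration then has a time $\theta$ such that $x_i(\theta)-1\le y_i\le x_i(\theta)$ for all active $i$. For active vertices it follows that
$$|\lambda_{ij}-(\delta_i(\theta)-\delta_j(\theta))|\le1,\qquad \theta-W\le y_i-o_iDM\le\theta.\tag{2}$$

*Rule (R1).* This follows from (2), since every $\delta_i$ lies in $[0,W-1]$.

*Rule (R2).* Suppose that the phase of $y_j$ is in $[7U,9U]$. By (2), we have $\theta-mM\in[7U,10U]$ for $m=\lfloor\theta/M\rfloor$. So $\delta(\theta)=\delta^{\sigma}$ for $\sigma=\omega(m)$, and each active vertex $i$ is in cell $m+o_iD$. Hence the flags agree.

The difference $\delta_i^\sigma-\delta_j^\sigma$ equals $h_\sigma$ if the edge crosses $\sigma$, and $0$ otherwise. If $\sigma\in\{i,j\}$, then $m=s_kD+c$ for a coordinate $c$ with $\sigma=\sigma_c$. Vertex $\sigma$ is then in cell $(s_k+o_\sigma)D+c$, whose bit is $a_{\sigma,s_\sigma}[c]=0$. So the required symbol is admissible.

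*Rules (R3) and (R4).* We have $\delta_k=0$, so $y_k\in[\theta-1,\theta]$. Also, $\delta_1$ moves linearly between the values $h_{\omega(m)}$.

The lag $\lambda_{1k}$ can equal $2$ only if $\delta_1\in[1,3]$. This happens only during the change in the flagged cell $s_kD$, when the phase of $y_k$ is in $[4U-1,5U]$. The lag can equal $h_k+2$ only if $\delta_1\in[h_k+1,h_k+3]$. This happens only during the change in the flagged cell $(s_k+1)D$, when the phase is in $[U-1,2U]$. So (R3) holds.

We have $\delta_1=0$ when $y_k=0$, and $\delta_1=h_{k+1}\ge h_k+4$ when $y_k=L_k-1$. So (R4) holds.

*Nesting.* Vertex $i$ becomes active at time $-o_iDM$, and $o_{k-1}>\dots>o_1>o_k$. Vertex $k$ becomes inactive at time $(N+1)DM$. Vertex $i<k$ does so at time $((2i+1)N-o_i)DM+h_{k+1}$, where
$$(i+1)N\le(2i+1)N-o_i<(i+2)N.$$
So the run is nested.

*The idle run.* First move $k$ alone, during which no rule applies. Then move the other vertices according to $x_i(\theta)=\theta+iNDM$. All lags have absolute value at most 1, and the flags agree whenever (R2) applies. The vertices start and finish in the required orders. ∎

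*Proof of Lemma 3.* There are $k^{O(1)}ND$ steps, each with $k^{O(1)}$ events. The bounds on time and locations follow, and the topology is $G$ by construction.

*Runs and schedules.* Consider a schedule that contains all steps. At each moment, let the position of a thread be its number of ticks minus one. If a thread claims a variable at its current position, it has written that variable and has not yet executed the read observing this write. If two threads claimed the same variable, the later write would separate the earlier write from its read. So the ticks form a run.

Conversely, given a run, execute the corresponding steps one at a time, each without interruption. A thread writes a variable only when the other thread does not claim it. So every read in a step observes the intended write.

*Consistency.* In a complete schedule, the signals force each $i<k$ to become active before $\pi(i)$ and inactive after $\pi(i)$. Iterating $\pi$ leads from every vertex to $k$. So the run is covering, and Lemma 4 gives a solution.

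Conversely, a solution gives a nested run by Lemma 5. In the corresponding sequence of steps, every signal is written before it is read. So the execution has a complete schedule.

*Race prediction.* Ignore the edge locks at first. The idle run gives a complete schedule. Thread $k$ runs entirely first, including $e_1$ and $\mathsf{rel}(\ell)$. The other threads of $B$ then perform their steps, write their done signals in decreasing order of $i$, and finish with $e_2$. The threads outside $B$ can run at any time. So the input is a valid trace.

In a witness, $e_1$ is enabled, so thread $k$ has executed all its steps. Since $e_2$ is enabled, the done signals show that the other threads of $B$ have executed all their steps too. Thread $k$ still holds $\ell$, so the critical section of thread 1 precedes the acquire of thread $k$. Hence vertex 1 becomes active before vertex $k$, exactly as the removed signal required. The run is therefore covering, and there is a solution.

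Conversely, follow a nested run, in which the critical section of thread 1 comes before thread $k$ starts. Stop thread $k$ before $e_1$, deliver the done signals, and stop thread 1 before $e_2$. This is a witness.

Finally, the edge locks do not affect the answer. They can be deleted from any witness, and they can be inserted immediately around the accesses of any schedule. Any two conflicting accesses other than $e_1,e_2$ are protected by the same edge lock, so they are never enabled together. Edge locks are nested only inside $\ell$, so the nesting depth is at most 2. ∎

## B Details of Section 4

*Proof of Lemma 7.* Take a sequence of moves from $Y$ to $X$, and delete the events of $Y'$. A remaining event, previously added to a set $Z\supseteq Y$, is now added to $Z\cup Y'$, which contains all its predecessors.

Let $g$ be a group that is open in $Z\cup Y'$. Its head is not in $Y'\setminus Y$, since otherwise $g\subseteq Y'$. So its head is in $Z$, and $g$ was already open in $Z$. Hence every remaining move is allowed. ∎

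*Proof of Lemma 8.* Fix a sequence of moves from $Y$ to $X$. Since (F1) does not apply, the first move adds the head $h$ of some group $g'$, and $Y\cup\{h\}$ is live. The location of $g'$ has no open group in $Y$. So $g$ is on the other contended location and is the only open group.

Since (F2) does not apply to $g'$, the set ${\downarrow}g'\setminus Y$ contains a head other than $h$. That head is added while $g'$ is open. Hence the second head of the sequence is also added while $g'$ is open. It must then be on the location of $g$, so $g$ is completed before it is added. Thus ${\downarrow}g\setminus Y$ contains no head other than $h$.

This set is nonempty, and its minimal elements are heads because (F1) does not apply. So it contains $h$. ∎

*Proof of Lemma 9.* We treat race prediction first.

*From a witness to an assignment.* A witness contains every $f_C$, so it contains all clause threads. It ends with $p$ holding $\ell$. Each write $\mathsf w(u_j)$ of a clause thread is followed by a critical section of that thread. Hence it comes after $\alpha_0,\beta_0$ and before the final reads of $\alpha_m,\beta_m$.

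Such a write cannot separate any $\alpha_i$ or $\beta_i$ from its reads. So a write to $x$ occurs inside some $P_i$, and a write to $y$ occurs inside some $Q_i$. We call $i$ its *round*.

The read of $\beta_i$ by $p$ lies between $P_i$ and $P_{i+1}$, and also between $\beta_i$ and $\beta_{i+1}$. Since critical sections do not overlap, both $P_i$ and $Q_i$ precede both $P_{i+1}$ and $Q_{i+1}$. Set $v_i$ to true iff $P_i$ precedes $Q_i$.

Consecutive writes $\mathsf w(u_{j-1}),\mathsf w(u_j)$ of $p_C$ are separated by a critical section on $\ell$. So they do not occur inside the same $P_i$ or the same $Q_i$. If both have round $j$, then $u_{j-1}\neq u_j$, and these letters match the order of $P_j$ and $Q_j$. This means that $C$ has a true literal on $v_j$.

Suppose that $C$ is false. The write $\mathsf w(u_0)$ has round at least 1. By induction and the previous paragraph, $\mathsf w(u_j)$ has round at least $j+1$. This is impossible for $j=m$, so all clauses are true.

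*From an assignment to a witness.* Execute $\alpha_0$, $\beta_0$ and the initial reads. In round $i$, execute $P_i$ and $Q_i$ in the order given by $v_i$. If $i<m$, follow them by $p$'s read of $\beta_i$.

For each clause $C$, choose a true literal, say on $v_\rho$. Assign $\mathsf w(u_j)$ to round $j+1$ if $j<\rho$, and to round $j$ otherwise. Place it between the read and the write of that round's $P_i$ if $u_j=x$, or of its $Q_i$ if $u_j=y$. Run the next critical section of $p_C$ right after this $P_i$ or $Q_i$ ends. Only $\mathsf w(u_{\rho-1})$ and $\mathsf w(u_\rho)$ share a round, and they occur in the right order because the literal is true.

After round $m$, let $p$ acquire $\ell$ and read $\alpha_m,\beta_m$. Then execute each $f_C$, followed by its read. Now $e_1$ and $e_2$ are enabled.

*Consistency.* In a complete schedule, the write–read pairs on the third variable are disjoint, just as critical sections are. The writes $\mathsf w(u_j)$ precede the reads of $\alpha_m,\beta_m$ in their own thread. So the first argument applies unchanged. The second applies with these reads executed after round $m$. ∎

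## C Details of Section 5

*Proof of Lemma 10.* Take a complete schedule. If a variable is false, then $A$ goes first in all its positive pairs, by definition. If it is true, then $B$ goes first in some positive pair $(\alpha^+,\beta^+)$. For each negative pair $(\alpha^-,\beta^-)$ we then have
$$\beta^-<\beta^+<\alpha^+<\alpha^-,$$
so $B$ goes first in all its negative pairs.

The link of a binary clause makes one of its variables true. Suppose that a ternary clause $y_1\vee\neg y_2\vee\neg y_3$ is false. None of its three links is then satisfied at a variable site, so $\beta_1<\alpha_1$, $\alpha_2<\beta_2$ and $\alpha_3<\beta_3$. In turn, these orderings give the following.

- The write $\mathsf w(u,0)$ precedes $\mathsf r(u,1)$.
- Thread $A$'s $\mathsf w(u,1)$ precedes $\mathsf w(u,0)$.
- The read $\mathsf r(u,1)$ precedes thread $B$'s $\mathsf w(u,1)$.

So the read obtains 0, a contradiction.

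Conversely, take a satisfying assignment and schedule the variable sites as in the statement. This satisfies the links of the binary clauses. For each ternary clause, choose a true literal and schedule the site of the clause as follows.

- If $y_1$ is chosen, run all of $A$ and then all of $B$.
- If $\neg y_2$ is chosen, run $\beta_2,\mathsf w(u,0),\beta_1$, then all of $A$, and then the rest of $B$.
- If $\neg y_3$ is chosen, run $A$'s $\mathsf w(u,1),\alpha_2$, then all of $B$, and then the rest of $A$.

In each case $\mathsf r(u,1)$ obtains 1. The link of the chosen literal is satisfied at its variable site, and the other two links are satisfied at the clause site. So the result is a complete schedule. ∎
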